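\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ch}{\overline{\mathfrak a_+}}
\newcommand{\dch}{\overline{\mathfrak a_+^\ast}}
\newcommand{\bk}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\spec}{\widetilde\sigma_\Gamma}
\newcommand{\conv}{\operatorname{conv}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Polyhedral bounds via the Schur test]{Polyhedral bounds on the joint
spectrum of locally symmetric spaces via the Schur test}
\author{Claude}
\date{Autonomous unpublished manuscript}
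\keywords{Semisimple Lie groups, joint spectrum, Poincar\'e series, Schur test}
\subjclass[2020]{22E46, 58C40}

\begin{abstract}
For a discrete subgroup $\Gamma$ of a real semisimple Lie group $G$, a theorem
of Lutsko, Weich, and Wolf ties the growth indicator function of $\Gamma$ to the
decay of matrix coefficients of $L^2(\Gamma\bk G)$ and to polyhedral bounds on
the joint spectrum of $\Gamma\bk G/K$. We give a short proof of the full
theorem. The main observation is that the Poincar\'e series of $\Gamma$ is a
positive supersolution for all spherical means at once. The sharp uniform bound
on matrix coefficients then follows from the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected non-compact real semisimple Lie group with finite center,
$K$ a maximal compact subgroup, and $\Gamma<G$ a discrete subgroup. In rank one,
the work of Elstrodt \cite{Els73}, Patterson \cite{Pat76}, Sullivan \cite{Sul87},
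and Corlette \cite{Cor90} shows that the growth of $\Gamma$ determines the bottom
of the Laplace spectrum of $\Gamma\bk G/K$, and with it the rate at which matrix
coefficients of $L^2(\Gamma\bk G)$ decay. Lutsko, Weich, and Wolf \cite{LWW}
found the form that this connection takes in arbitrary rank. The purpose of this
note is to give a simpler proof of their result.

The statement compares three numbers, which we now define. Write
$\mu_+\colon G\to\ch$ for the Cartan projection, $W$ for the Weyl group, and
$\rho$ for the half sum of the positive restricted roots with multiplicities.
Functionals in $\dch$ are called \emph{dominant}, and $\mu\in\fa^\ast$ is called
\emph{Hermitian} if $-\mu\in W\mu$. Inequalities between functions on $\fa$ are
always meant on $\ch$, and $\inf\emptyset=\infty$. Fix a dominant $\mu$.

Growth is measured by Quint's growth indicator function $\psi_\Gamma$ (see
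Subsection~\ref{ss:gif}) through the modified critical exponent
\[
  \delta'_\Gamma(\mu)\coloneqq\inf\{t\in\R\mid \psi_\Gamma\le t\mu+\rho\}.
\]
The joint spectrum $\spec\subseteq\fa_\C^\ast$ of the invariant differential
operators on $L^2(\Gamma\bk G/K)$ (see Subsection~\ref{ss:spec}) is measured by
the polyhedral norm
\[
  \|\xi\|_{\mathrm{poly},\mu}\coloneqq
  \inf\{t\ge0\mid w\xi\le t\mu\ \text{ for all } w\in W\},\qquad \xi\in\fa^\ast,
\]
whose unit ball is $\conv(W\mu)$. Finally, let $R$ be the representation of $G$
on $L^2(\Gamma\bk G)$ by right translation, and put
\[
  \Phi_\Gamma(g)\coloneqq\sup\big\{|\langle R(g)f_1,f_2\rangle| \;\big|\;
  f_1,f_2\in L^2(\Gamma\bk G)^K,\ \|f_1\|_2=\|f_2\|_2=1\big\}.
\]
The decay rate $\theta_\Gamma(\mu)$ is the infimum of those $t\ge0$ for which
every $\eps>0$ admits a constant $C_\eps$ with
$\Phi_\Gamma(\exp v)\le C_\eps e^{(t\mu-\rho)(v)+\eps\|v\|}$ for all $v\in\ch$.

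\begin{theorem}[{\cite[Theorem~1.1]{LWW}}]\label{thm:main}
For every discrete subgroup $\Gamma<G$ and every $\mu\in\dch$,
\begin{equation}\label{eq:main1}
  \sup_{\lambda\in\spec}\|\Re\lambda\|_{\mathrm{poly},\mu}
  =\theta_\Gamma(\mu)\ge\max(0,\delta'_\Gamma(\mu)).
\end{equation}
If $\mu$ is moreover Hermitian, then
\begin{equation}\label{eq:main2}
  \theta_\Gamma(\mu)=\max(0,\delta'_\Gamma(\mu)).
\end{equation}
\end{theorem}

The case $\mu=\rho$ leads to the criterion of \cite{LWW} that $L^2(\Gamma\bk G)$
is tempered exactly when $\psi_\Gamma\le\rho$.

\begin{remark}
In \cite{LWW} the inequality defining $\delta'_\Gamma(\mu)$ is printed as a
strict one, to be read away from $0$. This gives the same number whenever
$\mu>0$ on $\ch\setminus\{0\}$, for instance if $G$ is simple and $\mu\neq0$.
For the remaining $\mu$ one needs the weak inequality (take $\mu=0$ and a
Fuchsian group of critical exponent $1/2$), and it is the one used in the proof
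given there. We allow all dominant $\mu$ and infinite values in
\eqref{eq:main1} and \eqref{eq:main2}.
\end{remark}

The heart of the theorem is the passage from growth to decay. We obtain it in
the following form, where $\phi_\nu$ is the elementary spherical function.

\begin{theorem}\label{thm:schur}
Let $\nu\in\dch$ and suppose that
$\sum_{\gamma\in\Gamma}e^{-(\nu+\rho)(\mu_+(\gamma))}<\infty$. Then
\[
  \Phi_\Gamma(g)^2\le\phi_\nu(g)\,\phi_\nu(g^{-1})\qquad\text{for all } g\in G.
\]
\end{theorem}

The reason is that $e^{-(\nu+\rho)\circ\mu_+}$ is a pointwise minimum of
exponentials of Iwasawa projections, and these are positive joint eigenfunctions
with a common eigenvalue. Such a minimum is a supersolution, and so is its sum
over $\Gamma$. Hence the Poincar\'e series itself can serve as the weight in the
Schur test. The test involves an operator together with its adjoint, which
explains why \eqref{eq:main2} is a statement about Hermitian functionals.

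\subsection{Related results}

The proof in \cite{LWW} reaches the uniform bound in two stages. Matrix
coefficients of compactly supported functions are first estimated by a volume
computation in the open Bruhat cell, a partition of unity, and a count of orbit
points in each direction. These estimates, whose constants depend on the
functions, are then made uniform by a result of Cowling
\cite[Lemma~3.5]{Cow23}. Theorem~\ref{thm:schur} replaces both stages. (The
first stage gives finer information on compactly supported functions, which is
not part of Theorem~\ref{thm:main} and which we do not recover.) To pass from
decay to the spectrum, \cite{LWW} uses the asymptotic expansions of van den Ban
and Schlichtkrull \cite{vdBS87}. We use the Paley--Wiener theorem instead, which
treats regular and singular parameters alike.

Benoist and Liang \cite{BL25} have extended the case $\mu=\rho$ to closed
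subgroups, building on the method of \cite{LWW}. Wolf \cite{Wol25} takes
Theorem~\ref{thm:main} as an input and derives restrictions on $\psi_\Gamma$
from the position of the limit cone.

Several ideas below are borrowed. Bounding a spectrum by means of a positive
supersolution is classical, under the names of Schur and Barta; see also
\cite{Sul87}. In negative curvature, Poincar\'e series have been used as
supersolutions by Roblin and Tapie \cite{RT13} and by Coulon, Dougall, Schapira,
and Tapie \cite[Section~6]{CDST}. In higher rank, positive joint eigenfunctions
appear in the work of Edwards and Oh \cite{EO23} on temperedness for Borel
Anosov subgroups. What we add is that one Poincar\'e series is an exact
supersolution for every spherical mean, for any discrete $\Gamma$.
Lemma~\ref{la:count} is an integrated version of the unfolding argument of Lee
and Oh \cite[Proposition~7.3]{LO24}, which is also used in \cite{LWW}. Detecting
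non-tempered parameters by Paley--Wiener functions and power sums, as in
Lemma~\ref{la:pw}, is a familiar device in automorphic spectral theory; see
\cite{BHMM} for a recent instance.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} states everything that we quote: one inclusion of
Kostant's convexity theorem, the basic estimate for spherical functions, the
Paley--Wiener and Plancherel theorems on $G/K$, and the direct integral
description of $\spec$. None of these concerns the growth of $\Gamma$. In
Section~\ref{sec:spec} we compare decay with the spectrum. In
Section~\ref{sec:growth} we compare decay with growth and finish the proof of
Theorem~\ref{thm:main}. The proof of Theorem~\ref{thm:schur} needs only
Subsection~\ref{ss:not} and the definition of $\phi_\nu$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{ss:not}

Fix an Iwasawa decomposition $G=KAN$, let $\fa$ be the Lie algebra of $A$ with
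the Killing norm, and put $r=\dim\fa$. The projections $H(g)\in\fa$ and
$\mu_+(g)\in\ch$ are defined by $g\in K\exp(H(g))N$ and
$g\in K\exp(\mu_+(g))K$. Haar measure on $K$ has mass one, and $\Gamma\bk G$
carries the quotient measure. The letter $C$ denotes constants that may change
from line to line.

A dominant $\chi$ satisfies $\chi(v)\ge0$ and $\chi(wv)\le\chi(v)$ for $v\in\ch$
and $w\in W$. The functional $\rho$ is dominant, and $\rho(v)$ is comparable to
$\|v\|$ on $\ch$. In particular, error terms $\eps\|v\|$ and $\eps\rho(v)$ are
interchangeable. By the integral formula for the Cartan decomposition
\cite[Thm.~I.5.8]{Hel84}, every bi-$K$-invariant measurable $f\ge0$ satisfies
\begin{equation}\label{eq:KAK}
  \int_G f(g)\,dg\le C\int_{\fa_+}f(\exp v)\,e^{2\rho(v)}\,dv .
\end{equation}

The elementary half of Kostant's convexity theorem \cite[Thm.~IV.10.5]{Hel84}
says that $H(g)\in\conv(W\mu_+(g))$. Thus
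\begin{equation}\label{eq:kostant}
  \chi(H(g))\le\chi(\mu_+(g))\qquad\text{for } g\in G,\ \chi\in\dch .
\end{equation}
(For $\mathrm{SL}_n(\R)$ this is the inequality
$\|ge_1\wedge\dots\wedge ge_j\|\le\|\Lambda^jg\|$.) For dominant $\nu$ we set
\[
  F_\nu(g)\coloneqq e^{-(\nu+\rho)(\mu_+(g))}.
\]
This function is positive, continuous, and bi-$K$-invariant, and
\begin{equation}\label{eq:supermult}
  F_\nu(xy)\ge F_\nu(x)F_\nu(y)\qquad\text{for } x,y\in G.
\end{equation}
To see this, choose $k\in K$ with $H(xyk)=\mu_+(xy)$ and $k'\in K$ with
$yk\in k'AN$. Then $\mu_+(xy)=H(xk')+H(yk)$, and \eqref{eq:kostant} applies to
both terms.

\subsection{The growth indicator function}\label{ss:gif}

Following Quint \cite{Qui02}, put $\psi_\Gamma(0)=0$ and, for $v\neq0$,
\[
  \psi_\Gamma(v)\coloneqq\|v\|\inf_{\mathcal C\ni v}\ \inf\Big\{s\in\R \;\Big|\;
  \sum_{\gamma\in\Gamma,\ \mu_+(\gamma)\in\mathcal C}e^{-s\|\mu_+(\gamma)\|}
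  <\infty\Big\},
\]
where $\mathcal C$ ranges over open cones in $\fa$. We use $\psi_\Gamma$ only
through the next lemma. It is due to Quint, and we include the argument.

\begin{lemma}\label{la:quint}
Let $\nu\in\dch$. Then $\psi_\Gamma\le\nu+\rho$ if and only if
$\sum_{\gamma\in\Gamma}F_{\nu+\eps\rho}(\gamma)<\infty$ for all $\eps>0$.
\end{lemma}

\begin{proof}
Write $\chi=\nu+\rho+\eps\rho$, and let $v\in\ch$ be a unit vector. If
$\psi_\Gamma\le\nu+\rho$, pick $s$ with $\psi_\Gamma(v)<s<\chi(v)$. For a
sufficiently narrow open cone $\mathcal C\ni v$, the series of the
$e^{-s\|\mu_+(\gamma)\|}$ with $\mu_+(\gamma)\in\mathcal C$ converges, and
$\chi\ge s\|\cdot\|$ on $\mathcal C$. Finitely many such cones cover
$\ch\setminus\{0\}$ and $\Gamma\cap K$ is finite, so
$\sum_\gamma e^{-\chi(\mu_+(\gamma))}<\infty$.

Conversely, let this sum be finite and let $s>\chi(v)$. Then
$s\|\cdot\|\ge\chi$ on an open cone containing $v$, so $\psi_\Gamma(v)\le s$.
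Now let $s\to\chi(v)$ and $\eps\to0$.
\end{proof}

\subsection{Spherical functions}\label{ss:sph}

For $\lambda\in\fa_\C^\ast$ let
\begin{equation}\label{eq:phi}
  \phi_\lambda(g)\coloneqq\int_K e^{-(\lambda+\rho)(H(g^{-1}k))}\,dk .
\end{equation}
This bi-$K$-invariant function depends continuously on $\lambda$, and satisfies
$\phi_{w\lambda}=\phi_\lambda$ for $w\in W$ and
$\phi_\lambda(g^{-1})=\phi_{-\lambda}(g)$ \cite[Ch.~IV, \S4]{Hel84}. There are
$C,d$ depending only on $G$ such that
\begin{equation}\label{eq:HC}
  |\phi_\lambda(\exp v)|\le C(1+\|v\|)^d\,e^{(\Re\lambda-\rho)(v)}
  \qquad\text{for } \Re\lambda\in\dch,\ v\in\ch ,
\end{equation}
see \cite[\S4.6]{GV88}. We also need two facts about the spherical transform
$\widetilde f(\lambda)\coloneqq\int_Gf\phi_\lambda\,dg$ of a bi-$K$-invariant
$f\in C_c^\infty(G)$.

\smallskip\noindent
\emph{Paley--Wiener theorem.} Let $\Omega\subseteq\fa$ be compact, convex, and
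$W$-invariant, and let $h\in C_c^\infty(\fa)$ be $W$-invariant with support in
$\Omega$. Then there is a bi-$K$-invariant $f\in C_c^\infty(G)$ with support in
$K\exp(\Omega)K$ such that
\[
  \widetilde f(\lambda)=\widehat h(\lambda)\coloneqq
  \int_\fa h(u)e^{\lambda(u)}\,du\qquad\text{for all }\lambda\in\fa_\C^\ast .
\]
This theorem is due to Helgason and Gangolli. See \cite[Thm.~IV.7.1]{Hel84} for
balls, and \cite{OP04} for the formulation with general $\Omega$.

\smallskip\noindent
\emph{Plancherel theorem} \cite[Thm.~IV.7.5]{Hel84}. There is a positive measure
$\beta$ on $i\fa^\ast$ with $\|f\|_2^2=\int|\widetilde f|^2\,d\beta$ for all
bi-$K$-invariant $f\in C_c^\infty(G)$.

\subsection{The joint spectrum}\label{ss:spec}

Each $G$-invariant differential operator $D$ on $G/K$ satisfies
$D\phi_\lambda=\chi_\lambda(D)\phi_\lambda$ for a scalar $\chi_\lambda(D)$, and
induces a normal operator on $L^2(\Gamma\bk G/K)=L^2(\Gamma\bk G)^K$. The joint
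spectrum $\spec$ is the $W$-invariant set of all $\lambda\in\fa^\ast_\C$ such
that $\chi_\lambda(D)$ lies in the spectrum of this operator for every $D$.

Decomposing $R$ into irreducible representations identifies $L^2(\Gamma\bk G)^K$
with a space $L^2(Z,m)$, and gives a measurable map
$Z\ni z\mapsto\lambda_z\in\fa_\C^\ast/W$ such that
\[
  \langle R(g)f_1,f_2\rangle
  =\int_Z\phi_{\lambda_z}(g)f_1(z)\overline{f_2(z)}\,dm(z).
\]
The essential range of this map is $\spec/W$ by \cite[Proposition~3.6]{WW23}.
(The standing assumption there that $\Gamma$ is torsion-free is not used in the
proof.) The norm of a multiplication operator is the essential supremum of the
modulus of the multiplier, and $\lambda\mapsto\phi_\lambda(g)$ is continuous.
Hence
\begin{equation}\label{eq:norm}
  \Phi_\Gamma(g)=\sup_{\lambda\in\spec}|\phi_\lambda(g)| .
\end{equation}
In particular, $\Phi_\Gamma$ is bi-$K$-invariant and lower semicontinuous.

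\section{Matrix coefficients and the joint spectrum}\label{sec:spec}

For a dominant $\nu$ we consider three conditions, on the spectrum, on decay,
and on growth:
\begin{enumerate}
\item[$(\mathrm S_\nu)$] $\Re\lambda(wv)\le\nu(v)$ for all $\lambda\in\spec$,
  $w\in W$, and $v\in\ch$.
\item[$(\mathrm D_\nu)$] For each $\eps>0$ there is $C_\eps$ with
  $\Phi_\Gamma(\exp v)\le C_\eps e^{(\nu+\eps\rho-\rho)(v)}$ for all $v\in\ch$.
\item[$(\mathrm G_\nu)$] $\psi_\Gamma\le\nu+\rho$.
\end{enumerate}
This section deals with the first two.

\begin{proposition}\label{prop:SD}
For $\nu\in\dch$, the conditions $(\mathrm S_\nu)$ and $(\mathrm D_\nu)$ are
equivalent.
\end{proposition}

By \eqref{eq:norm} this is a question about individual spherical functions. What
is needed is the following converse to \eqref{eq:HC}.

\begin{lemma}\label{la:pw}
Let $\lambda\in\fa_\C^\ast$ and $\nu\in\dch$, and assume that
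$|\phi_\lambda(\exp u)|\le Ce^{(\nu-\rho)(u)}$ for all $u\in\ch$. Then
$\Re\lambda(wv)\le\nu(v)$ for all $w\in W$ and $v\in\ch$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:SD} from Lemma~\ref{la:pw}]
In \eqref{eq:norm} it suffices to take those $\lambda$ whose real part is
dominant. So $(\mathrm S_\nu)$ and \eqref{eq:HC} give $(\mathrm D_\nu)$.
Conversely, if $(\mathrm D_\nu)$ holds, then by \eqref{eq:norm} the lemma applies
to each $\lambda\in\spec$, with $\nu+\eps\rho$ in place of $\nu$. Letting
$\eps\to0$ gives $(\mathrm S_\nu)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{la:pw}]
Fix $v\in\ch$, and let $B$ be the closed unit ball of $\fa$. Choose a
$W$-invariant $h\in C_c^\infty(\fa)$ supported in $B$ with
$\widehat h(\lambda)\neq0$. Any narrow enough radial bump function will do. For
integers $n\ge0$, the $W$-invariant function $\sum_{w\in W}h(\,\cdot-nwv)$ is
supported in $\Omega_n\coloneqq n\conv(Wv)+B$. The Paley--Wiener theorem provides
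$f_n$, supported in $K\exp(\Omega_n)K$, with
\[
  \widetilde f_n(\zeta)=\widehat h(\zeta)\sum_{w\in W}e^{n\zeta(wv)},
  \qquad\zeta\in\fa_\C^\ast .
\]
On $i\fa^\ast$ we have $|\widetilde f_n|\le|\widetilde f_0|$, so
$\|f_n\|_2\le\|f_0\|_2$ by the Plancherel theorem. On $\Omega_n$ the functional
$\nu$ is at most $n\nu(v)+\|\nu\|$. The Cauchy--Schwarz inequality and
\eqref{eq:KAK} therefore give, for $n\ge1$,
\[
  |\widetilde f_n(\lambda)|^2
  \le\|f_0\|_2^2\int_{K\exp(\Omega_n)K}|\phi_\lambda|^2\,dg
  \le C\int_{\Omega_n\cap\fa_+}e^{2\nu(u)}\,du
  \le Cn^re^{2n\nu(v)} .
\]
Since $\widehat h(\lambda)\ne0$, the power series
\[
  \sum_{n\ge0}z^n\sum_{w\in W}e^{n\lambda(wv)}
  =\sum_{w\in W}\frac1{1-ze^{\lambda(wv)}}
\]
has radius of convergence at least $e^{-\nu(v)}$. Each $e^{-\lambda(wv)}$ is a
pole of the right hand side, because summands with the same pole are equal and
cannot cancel. Hence $|e^{-\lambda(wv)}|\ge e^{-\nu(v)}$ for all $w$.
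\end{proof}

\section{Matrix coefficients and the Poincar\'e series}\label{sec:growth}

It remains to compare $(\mathrm D_\nu)$ with $(\mathrm G_\nu)$. In both
directions we work with the series $\sum_\gamma F_\nu(\gamma)$. We begin by
bounding it in terms of matrix coefficients.

\begin{lemma}\label{la:count}
For $\nu\in\dch$ there is $C>0$ such that
\[
  \sum_{\gamma\in\Gamma}F_\nu(\gamma)\le C\int_GF_\nu(g)\Phi_\Gamma(g)\,dg .
\]
\end{lemma}

\begin{proof}
Let $U=UK$ be a compact neighborhood of the identity, and put
$f(\Gamma x)=\sum_\gamma\mathbf 1_U(\gamma x)$. This function is bounded,
compactly supported, and right $K$-invariant. Unfolding once gives
$\langle R(g)f,f\rangle=\int_Uf(\Gamma xg)\,dx$. Substituting $y=xg$ and
unfolding again, we get
\begin{align*}
  \|f\|_2^2\int_GF_\nu(g)\Phi_\Gamma(g)\,dg
  &\ge\int_U\int_GF_\nu(x^{-1}y)f(\Gamma y)\,dy\,dx\\
  &=\sum_{\gamma\in\Gamma}\int_U\int_UF_\nu(x^{-1}\gamma y)\,dy\,dx .
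\end{align*}
By \eqref{eq:supermult}, the last expression is at least
$\sum_\gamma F_\nu(\gamma)$ times the positive constant
$\int_UF_\nu(x^{-1})\,dx\int_UF_\nu(y)\,dy$.
\end{proof}

The opposite direction is Theorem~\ref{thm:schur}. It rests on a mean value
inequality.

\begin{lemma}\label{la:super}
For $\nu\in\dch$ and $g,y\in G$,
\[
  \int_KF_\nu(g^{-1}ky)\,dk\le\phi_\nu(g)F_\nu(y).
\]
\end{lemma}

\begin{proof}
Both sides are bi-$K$-invariant in $y$, so we may take $y=\exp v$ with
$v\in\ch$. As $A$ normalizes $N$, we have $H(g^{-1}ky)=H(g^{-1}k)+v$. Thus
\eqref{eq:kostant} gives
\[
  F_\nu(g^{-1}ky)\le e^{-(\nu+\rho)(H(g^{-1}ky))}
  =e^{-(\nu+\rho)(H(g^{-1}k))}F_\nu(y).
\]
Integrate over $K$ and use \eqref{eq:phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Consider the Poincar\'e series
\[
  P(x)\coloneqq\sum_{\gamma\in\Gamma}F_\nu(x^{-1}\gamma),\qquad x\in G.
\]
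It is positive, left $\Gamma$-invariant, and right $K$-invariant. It is finite
everywhere, since $P(e)<\infty$ by assumption and $F_\nu(x)P(x)\le P(e)$ by
\eqref{eq:supermult}. Summing Lemma~\ref{la:super} over $y=x^{-1}\gamma$ yields
\[
  \int_KP(xkg)\,dk\le\phi_\nu(g)P(x)\qquad\text{for all } x,g\in G.
\]
For $f\in L^2(\Gamma\bk G)^K$, replacing $x$ by $xk$ and averaging over $K$
therefore shows that
\begin{equation}\label{eq:weight}
  \int_{\Gamma\bk G}|f(x)|^2\frac{P(xg)}{P(x)}\,dx
  =\int_{\Gamma\bk G}\frac{|f(x)|^2}{P(x)}\int_KP(xkg)\,dk\,dx
  \le\phi_\nu(g)\|f\|_2^2 .
\end{equation}
Now let $f_1,f_2\in L^2(\Gamma\bk G)^K$. By the Cauchy--Schwarz inequality,
\[
  |\langle R(g)f_1,f_2\rangle|^2
  \le\int_{\Gamma\bk G}|f_1(xg)|^2\frac{P(x)}{P(xg)}\,dx\;
     \int_{\Gamma\bk G}|f_2(x)|^2\frac{P(xg)}{P(x)}\,dx .
\]
The second factor is at most $\phi_\nu(g)\|f_2\|_2^2$ by \eqref{eq:weight}. After
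the substitution $x\mapsto xg^{-1}$, the first is at most
$\phi_\nu(g^{-1})\|f_1\|_2^2$ by \eqref{eq:weight} for $g^{-1}$.
\end{proof}

\begin{proposition}\label{prop:DG}
For $\nu\in\dch$, the condition $(\mathrm D_\nu)$ implies $(\mathrm G_\nu)$. If
$\nu$ is Hermitian, the converse holds as well.
\end{proposition}

\begin{proof}
Assume $(\mathrm D_\nu)$ and let $\eps>0$. By Lemma~\ref{la:count} and
\eqref{eq:KAK},
\[
  \sum_{\gamma\in\Gamma}F_{\nu+2\eps\rho}(\gamma)
  \le C\int_{\fa_+}e^{-(\nu+2\eps\rho+\rho)(v)}\,e^{(\nu+\eps\rho-\rho)(v)}\,
  e^{2\rho(v)}\,dv
  =C\int_{\fa_+}e^{-\eps\rho(v)}\,dv .
\]
This is finite, so $(\mathrm G_\nu)$ holds by Lemma~\ref{la:quint}.

Assume $(\mathrm G_\nu)$. By Lemma~\ref{la:quint}, Theorem~\ref{thm:schur}
applies to $\nu+\eps\rho$ for every $\eps>0$. In the limit $\eps\to0$ we obtain
$\Phi_\Gamma^2\le\phi_\nu\phi_{-\nu}$. If $\nu$ is Hermitian, then
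$\phi_{-\nu}=\phi_\nu$. So $\Phi_\Gamma\le\phi_\nu$, and $(\mathrm D_\nu)$
follows from \eqref{eq:HC}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
Let $\mu\in\dch$. Since $\mu\ge0$ on $\ch$, each of our three conditions for
$\nu=t\mu$ persists when $t$ increases. The definitions thus read
\begin{align*}
  \sup_{\lambda\in\spec}\|\Re\lambda\|_{\mathrm{poly},\mu}
    &=\inf\{t\ge0\mid(\mathrm S_{t\mu})\text{ holds}\},\\
  \theta_\Gamma(\mu)&=\inf\{t\ge0\mid(\mathrm D_{t\mu})\text{ holds}\},\\
  \max(0,\delta'_\Gamma(\mu))&=\inf\{t\ge0\mid(\mathrm G_{t\mu})\text{ holds}\}.
\end{align*}
The first two sets coincide by Proposition~\ref{prop:SD}, and they are contained
in the third by Proposition~\ref{prop:DG}. This proves \eqref{eq:main1}. If
$\mu$ is Hermitian, then so is every $t\mu$, and all three sets coincide by
Proposition~\ref{prop:DG}. This proves \eqref{eq:main2}.\qed

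\begin{thebibliography}{BHMM26}

\bibitem[vdBS87]{vdBS87}
E.~P. van den Ban and H.~Schlichtkrull, \emph{Asymptotic expansions and boundary
values of eigenfunctions on Riemannian symmetric spaces}, J. Reine Angew. Math.
\textbf{380} (1987).

\bibitem[BL25]{BL25}
Y.~Benoist and S.~Liang, \emph{On the rate of exponential decay of coefficients
on homogeneous spaces}, arXiv:2507.02469.

\bibitem[BHMM26]{BHMM}
V.~Blomer, G.~Harcos, P.~Maga, and D.~Mili\'cevi\'c, \emph{The non-spherical
sup-norm problem for $\mathrm{GL}(n)$ and generalized spherical functions},
arXiv:2609.19121.

\bibitem[Cor90]{Cor90}
K.~Corlette, \emph{Hausdorff dimensions of limit sets I}, Invent. Math.
\textbf{102} (1990).

\bibitem[CDST18]{CDST}
R.~Coulon, R.~Dougall, B.~Schapira, and S.~Tapie, \emph{Twisted
Patterson--Sullivan measures and applications to amenability and coverings},
arXiv:1809.10881.

\bibitem[Cow23]{Cow23}
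M.~G. Cowling, \emph{Decay estimates for matrix coefficients of unitary
representations of semisimple Lie groups}, J. Funct. Anal. \textbf{285} (2023);
arXiv:2203.13989.

\bibitem[EO23]{EO23}
S.~Edwards and H.~Oh, \emph{Temperedness of $L^2(\Gamma\backslash G)$ and
positive eigenfunctions in higher rank}, Commun. Amer. Math. Soc. \textbf{3}
(2023).

\bibitem[Els73]{Els73}
J.~Elstrodt, \emph{Die Resolvente zum Eigenwertproblem der automorphen Formen in
der hyperbolischen Ebene. Teil I}, Math. Ann. \textbf{203} (1973).

\bibitem[GV88]{GV88}
R.~Gangolli and V.~S. Varadarajan, \emph{Harmonic analysis of spherical
functions on real reductive groups}, Springer, 1988.

\bibitem[Hel84]{Hel84}
S.~Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem[LO24]{LO24}
M.~Lee and H.~Oh, \emph{Dichotomy and measures on limit sets of Anosov groups},
Int. Math. Res. Not. (2024).

\bibitem[LWW24]{LWW}
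C.~Lutsko, T.~Weich, and L.~L. Wolf, \emph{Polyhedral bounds on the joint
spectrum and temperedness of locally symmetric spaces}, arXiv:2402.02530.

\bibitem[\'OP04]{OP04}
G.~\'Olafsson and A.~Pasquale, \emph{Paley--Wiener theorems for the
$\Theta$-spherical transform: an overview}, Acta Appl. Math. \textbf{81} (2004);
arXiv:math/0311246.

\bibitem[Pat76]{Pat76}
S.~J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math.
\textbf{136} (1976).

\bibitem[Qui02]{Qui02}
J.-F. Quint, \emph{Divergence exponentielle des sous-groupes discrets en rang
sup\'erieur}, Comment. Math. Helv. \textbf{77} (2002).

\bibitem[RT13]{RT13}
T.~Roblin and S.~Tapie, \emph{Exposants critiques et moyennabilit\'e}, in:
G\'eom\'etrie ergodique, Monogr. Enseign. Math. \textbf{43}, 2013.

\bibitem[Sul87]{Sul87}
D.~Sullivan, \emph{Related aspects of positivity in Riemannian geometry},
J. Differential Geom. \textbf{25} (1987).

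\bibitem[WW23]{WW23}
T.~Weich and L.~L. Wolf, \emph{Temperedness of locally symmetric spaces: the
product case}, arXiv:2304.09573.

\bibitem[Wol25]{Wol25}
L.~L. Wolf, \emph{The limit cone and bounds on the growth indicator function},
arXiv:2511.06996.

\end{thebibliography}

\end{document}
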